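\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Synchronization of Kuramoto oscillators with inertia]
{A short proof of synchronization for Kuramoto oscillators with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hsia, Jung and Kwon that Kuramoto
oscillators with small inertia and strong coupling synchronize in frequency
when a sufficiently large majority starts in a sector. One invariant
polyhedron confines the majority and the remaining oscillators together. The
argument needs only $4mK\le1$ and the coupling condition known for the model
without inertia. It also gives phase synchronization of identical oscillators
and unconditional frequency synchronization of three oscillators.
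\end{abstract}

\maketitle

\section{Introduction}

Clocks on a common support, flashing fireflies and generators in a power grid
can all settle into a shared rhythm although their individual rhythms differ.
Kuramoto \cite{Ku} described this effect by a first order system of
sinusoidally coupled phases. Its version with inertia, used by Ermentrout
\cite{Er} in a study of fireflies, is
\begin{equation}\label{model}
m\ddot\theta_i+\dot\theta_i=\omega_i+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_i),
\qquad t>0,\quad i=1,\dots,N.
\end{equation}
Here $\theta_i(t)\in\mathbb R$ is a phase, $\omega_i\in\mathbb R$ is a natural
frequency, $m>0$ is the inertia and $K>0$ is the coupling strength. The
nonlinearity is smooth and globally Lipschitz, so solutions are smooth and
exist for all $t\ge0$.

We use the notation of \cite{HJK}. Write $\Theta=(\theta_1,\dots,\theta_N)$,
$\Omega=(\omega_1,\dots,\omega_N)$ and $\omega=\frac1N\sum_i\omega_i$. For a
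vector $Y=(y_i)$, let $D(Y)=\max_{i,j}(y_i-y_j)$ be its diameter and let
$Y_M=(y_1,\dots,y_M)$.

\begin{definition}
A solution of \eqref{model} achieves \emph{complete frequency synchronization}
if $\dot\theta_i(t)\to\omega$ as $t\to\infty$ for every $i$.
\end{definition}

Our aim is a simple proof of the main theorem of Hsia, Jung and Kwon
\cite[Theorem 1.1]{HJK}. The last sentence of the statement below covers
their phase synchronization theorem \cite[Theorem 1.2]{HJK} as well.

\begin{theorem}[Hsia, Jung and Kwon]\label{thmHJK}
Let $M$ be an integer with $N/2<M\le N$, and let $0<\beta<\alpha$ with
$2\beta+\alpha<\pi$. Let
\begin{equation}\label{mu}
0<\mu\le\frac MN\sin\Big(\frac\alpha2-\frac\beta4\Big)
\cos\Big(\frac\alpha2+\frac{5\beta}8\Big)
-\Big(1-\frac MN\Big)\cos\Big(\frac\alpha2-\frac\beta8\Big)
\end{equation}
and $\lambda>\mu+2$. Suppose that
\begin{equation}\label{mk}
mK\le\frac{\beta}{4(\lambda+\mu+2)\ln\frac{\lambda+2\mu+2}{\mu}},
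\qquad D(\Omega)<\mu K.
\end{equation}
Then every solution of \eqref{model} with
\begin{equation}\label{init}
D(\Theta_M(0))\le\pi-\alpha-\beta,\qquad D(\dot\Theta_M(0))<\lambda K
\end{equation}
achieves complete frequency synchronization. If moreover $M=N$ and
$D(\Omega)=0$, then $D(\Theta(t))\to0$.
\end{theorem}

The proof is clearest under weaker hypotheses, in which one sector length
$\ell$ replaces $\alpha,\beta,\mu,\lambda$. Set
\begin{equation}\label{g}
g(\ell):=2\sin\frac\ell2\,\Big(\frac MN\cos\frac\ell2-\frac{N-M}N\Big).
\end{equation}

\begin{theorem}\label{thmgen}
Let $M$ be an integer with $N/2<M\le N$, let $0<\ell<\pi$, and suppose that
\begin{equation}\label{H1}
4mK\le1,\qquad D(\Omega)<Kg(\ell).
\end{equation}
Then every solution of \eqref{model} with
\begin{equation}\label{H2}
D(\Theta_M(0))<\ell,\qquad D\big(\Theta_M(0)+2m\dot\Theta_M(0)\big)<\ell
\end{equation}
achieves complete frequency synchronization. If moreover $M=N$ and
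$D(\Omega)=0$, then $D(\Theta(t))\to0$.
\end{theorem}

\begin{remark}
The function $g$ and the condition $D(\Omega)<Kg(\ell)$ are those of Ha and
Ryoo \cite[Theorem 3.1 and Section 4]{HR} for the first order model $m=0$.
Thus no extra coupling is needed to compensate for inertia when $4mK\le1$.
\end{remark}

A standard energy argument reduces frequency synchronization to a bound on
$D(\Theta(t))$. That bound is the difficult part. The diameter has corners
where oscillators overtake one another, so a second order differential
inequality between the corners does not control it.

In \cite{HJK} the velocities are written as integrals over the past, and the
interaction is estimated separately on a recent time window and before it.
This traps the first $M$ oscillators. A second argument shows that any other
oscillator that kept drifting would be captured, by restarting the trapping
lemma with a larger cluster. Cho, Dong, Ha and Ryoo \cite{CDHR} later obtained
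a more general partial phase-locking theorem. They approximate \eqref{model} by
the first order model after an initial time layer, and use a nonlinear
Gr\"onwall inequality for the diameter of the cluster. Their work also treats
generic initial phases and the limiting configuration, which we do not
consider. For ensembles lying in a half circle, Zhu and Zhang \cite{ZZ} deal
with the corners through functionals involving higher derivatives of the phases.

Our bound requires no time window, initial layer, approximation or recapture
argument. It is the following lemma, whose proof checks the sign of one
derivative at one instant.

\begin{lemma}\label{trap}
Let $M$ and $\ell$ be as in Theorem~\ref{thmgen}, and assume \eqref{H1} and
\eqref{H2}. Then
\[
D(\Theta_M(t))<\ell\quad\text{for all }t\ge0,
\qquad\text{and}\qquad\sup_{t\ge0}D(\Theta(t))<\infty.
\]
\end{lemma}

The proof uses the variable $\theta_i+2m\dot\theta_i$. This device is not new.
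It comes from the theory of strongly damped pendula and Frenkel--Kontorova
chains, where it makes the flow order preserving; see Baesens and MacKay
\cite{BM} and Forcadel, Imbert and Monneau \cite{FIM}. The condition $4mK\le1$
also appears in \cite{CDHR}, in the study of collisions. The coupling in
\eqref{model} is not cooperative once phase differences exceed $\pi/2$, so we
use only the monotone response of each oscillator to the common mean field.
What we add is a polyhedron in these variables that is invariant for this
reason. It allows the last $N-M$ oscillators a whole number of extra turns.
By periodicity, the computation that traps the majority then traps them too.

To state the last result, let
\[
\kappa_3:=\sqrt{\frac{69-11\sqrt{33}}{96}}=0.2460\ldots.
\]

\begin{theorem}\label{thmthree}
Let $N=3$, $4mK\le1$ and $D(\Omega)<\kappa_3K$. Then every solution of
\eqref{model} achieves complete frequency synchronization.
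\end{theorem}

This contains \cite[Theorem 1.3]{HJK}, as we check in the appendix. The
constant $\kappa_3$ already occurs in \cite[Theorem 1.2]{CDHR}, where
convergence of the phase differences is proved under the more restrictive
condition $D(\Omega)/K+2mD(\Omega)+4mK<\kappa_3$.

The proofs below do not rely on any of the cited results.

\section{Complete synchronization}

Replacing $\theta_i$ by $\theta_i-\omega t$ and $\omega_i$ by
$\omega_i-\omega$ preserves \eqref{model} and all the diameters above. We
therefore assume $\omega=0$. In terms of the mean field
\[
f(t,y):=\frac KN\sum_{k=1}^N\sin(\theta_k(t)-y),
\]
the system reads $m\ddot\theta_i+\dot\theta_i=\omega_i+f(t,\theta_i)$. Since
$|f(t,\theta_i)|\le\frac{N-1}NK$, the integrating factor $e^{t/m}$ gives
\begin{equation}\label{speed}
|\dot\theta_i(t)-\omega_i|\le|\dot\theta_i(0)-\omega_i|\,e^{-t/m}+\frac{N-1}NK.
\end{equation}
Hence $\dot\theta_i$ is bounded, and by \eqref{model} so is $\ddot\theta_i$.

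We begin with the energy criterion. The argument is the usual one, as in
\cite[Section 2]{HJK}, and its last step is a known substitute for
Barb\u{a}lat's lemma \cite{Tao}.

\begin{lemma}\label{energy}
If $\sup_{t\ge0}D(\Theta(t))<\infty$, then $\dot\Theta(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{model}, the energy
\[
E:=\frac m2\sum_i\dot\theta_i^2-\sum_i\omega_i\theta_i
-\frac KN\sum_{i<j}\cos(\theta_i-\theta_j)
\]
satisfies $\dot E=-\sum_i\dot\theta_i^2$. It is bounded below, because
$\sum_i\omega_i\theta_i=\sum_i\omega_i(\theta_i-\theta_1)$ is bounded. So
$\dot\theta_i^2$ is integrable on $[0,\infty)$, and so is
$\frac d{dt}\dot\theta_i^3=3\dot\theta_i^2\ddot\theta_i$. Thus $\dot\theta_i$
has a limit, which is $0$ since $\dot\theta_i^2$ is integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trap}]
Put $x_i:=\theta_i+2m\dot\theta_i$ and $G(t,y):=y+4mf(t,y)$. Then
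\eqref{model} becomes
\begin{equation}\label{system}
2m\dot\theta_i=x_i-\theta_i,\qquad
2m\dot x_i=4m\omega_i+G(t,\theta_i)-x_i,
\end{equation}
and $G$ is nondecreasing in $y$, since $\partial_yG\ge1-4mK\ge0$.

Let $r_i=\ell/2$ for $i\le M$ and $r_i=\ell/2+2\pi n$ for $i>M$. By
\eqref{H2}, we can fix the positive integer $n$ so large that the inequalities
\begin{equation}\label{poly}
\theta_i-\theta_j<r_i+r_j,\qquad x_i-x_j<r_i+r_j\qquad(1\le i,j\le N)
\end{equation}
hold at $t=0$. It suffices to show that they hold for all $t\ge0$, for then
$D(\Theta_M)<\ell$ and $D(\Theta)<\ell+4\pi n$.

Suppose that $T>0$ is the first time at which one of them fails. On $[0,T]$,
for all $i$ and $j$,
\[
2m\frac d{dt}\Big(e^{t/(2m)}(\theta_i-\theta_j-r_i-r_j)\Big)
=e^{t/(2m)}(x_i-x_j-r_i-r_j)\le0,
\]
so the inequalities for the phases still hold at $T$. Hence there is a pair
$i,j$ with
\begin{equation}\label{touch}
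x_i-x_j=r_i+r_j,\qquad\dot x_i-\dot x_j\ge0\qquad\text{at }t=T.
\end{equation}
From now on everything is evaluated at $T$. Let $c:=\max_k(\theta_k-r_k)$.
The inequalities for the phases give
\begin{equation}\label{centre}
c-r_k\le\theta_k\le c+r_k\qquad\text{for all }k.
\end{equation}
In particular $\cos(\theta_k-c)\ge\cos(\ell/2)$ for $k\le M$, while
$\cos(\theta_k-c)\ge-1$ for $k>M$. Using \eqref{system}, then \eqref{centre}
with the monotonicity of $G$, and then the $2\pi$-periodicity of $f$, we get
\begin{align*}
2m(\dot x_i-\dot x_j)
&=4m(\omega_i-\omega_j)+G(T,\theta_i)-G(T,\theta_j)-r_i-r_j\\
&\le4mD(\Omega)+G(T,c+r_i)-G(T,c-r_j)-r_i-r_j\\
&=4m\Big(D(\Omega)+f\big(T,c+\tfrac\ell2\big)-f\big(T,c-\tfrac\ell2\big)\Big)\\
&=4m\Big(D(\Omega)-\frac{2K}N\sin\frac\ell2\,\sum_{k=1}^N\cos(\theta_k-c)\Big)\\
&\le4m\big(D(\Omega)-Kg(\ell)\big)<0.
\end{align*}
This contradicts \eqref{touch}.
\end{proof}

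\begin{proof}[Proof of Theorem~\ref{thmgen}]
Frequency synchronization follows from Lemmas~\ref{trap} and~\ref{energy}.

For the last assertion, let $M=N$ and $D(\Omega)=0$, and put
$F_i(t):=f(t,\theta_i(t))$. Since $\dot\Theta\to0$, the definition of $f$
gives $\dot F_i\to0$, and the equation $F_i=m\ddot\theta_i+\dot\theta_i$ gives
$\int_t^{t+1}F_i(s)\,ds\to0$. Hence $F_i\to0$ for every $i$. By
Lemma~\ref{trap}, $D(\Theta(t))<\ell<\pi$. So if $\theta_i(t)$ is the smallest
phase at time $t$, every term of $F_i(t)$ is nonnegative, and one of them
equals $\frac KN\sin D(\Theta(t))$. It follows that $\sin D(\Theta(t))\to0$,
and therefore $D(\Theta(t))\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHJK}]
We verify \eqref{H1} and \eqref{H2} for $\ell=\pi-\alpha$. The angle
$\alpha/2$ and the three angles in \eqref{mu} lie in $(0,\pi/2)$. Replacing
each of the three by $\alpha/2$ can only increase the right side of
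\eqref{mu}, so
\[
0<\mu\le\frac MN\sin\frac\alpha2\cos\frac\alpha2
-\Big(1-\frac MN\Big)\cos\frac\alpha2=\frac12g(\ell).
\]
Thus $D(\Omega)<Kg(\ell)$. Since $\lambda>\mu$, the logarithm in \eqref{mk}
exceeds $\ln3>1$, and so $4\lambda mK<\beta$. As $\beta<2<\lambda$, this gives
$4mK<1$. Finally, by \eqref{init}, both diameters in \eqref{H2} are at most
\[
D(\Theta_M(0))+2mD(\dot\Theta_M(0))<\ell-\beta+2\lambda mK<\ell.
\]
Theorem~\ref{thmgen} now applies.
\end{proof}

\section{Unconditional frequency synchronization}

Among three oscillators, any two that meet form a majority. This leads to the
collision alternative below, which is also the idea behind the three-oscillator
result of \cite{CDHR}.

\begin{proof}[Proof of Theorem~\ref{thmthree}]
Take $M=2$. By Lemma~\ref{const} in the appendix, there is $\ell\in(1,\pi)$
with $g(\ell)=\kappa_3$, so \eqref{H1} holds. From \eqref{speed} and
$\kappa_3<\frac14$,
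\[
\limsup_{t\to\infty}2mD(\dot\Theta(t))\le2m\Big(D(\Omega)+\frac43K\Big)
\le\frac12\Big(\frac14+\frac43\Big)<1.
\]
Choose $T_1$ such that $2mD(\dot\Theta(t))<\ell$ for all $t\ge T_1$.

Suppose that $\theta_i(t_0)-\theta_j(t_0)\in2\pi\mathbb Z$ for some $i\ne j$
and some $t_0\ge T_1$. After relabelling and adding a multiple of $2\pi$ to one
phase, we have $\theta_1(t_0)=\theta_2(t_0)$. Then \eqref{H2} holds with $t_0$
as the initial time, and Theorem~\ref{thmgen} gives the conclusion.

Otherwise, for $t\ge T_1$ each difference $\theta_i-\theta_j$ with $i\ne j$
stays between two consecutive multiples of $2\pi$. Then $D(\Theta(t))$ is
bounded, and Lemma~\ref{energy} gives the conclusion.
\end{proof}

\section{Appendix}

Two computations for the case $N=3$ remain. They are not used for
Theorems~\ref{thmHJK} and~\ref{thmgen}.

\begin{lemma}\label{const}
Let $N=3$, $M=2$ and $\ell=2\arccos\frac{1+\sqrt{33}}8$. Then $1<\ell<\pi$
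and $g(\ell)=\kappa_3$.
\end{lemma}

\begin{proof}
We have $\frac12<\cos\frac\ell2<\frac{\sqrt3}2$. Hence
$\frac\pi3<\ell<\frac{2\pi}3$ and
$g(\ell)=\frac23\sin\frac\ell2\,(2\cos\frac\ell2-1)>0$. Moreover
\[
g(\ell)^2=\frac49\cdot\frac{15-\sqrt{33}}{32}\cdot\frac{21-3\sqrt{33}}8
=\frac{69-11\sqrt{33}}{96}.\qedhere
\]
\end{proof}

\begin{remark}
With $s=\sin\frac\pi{40}\cos\frac{11\pi}{40}$, the hypotheses of
\cite[Theorem 1.3]{HJK} are
\[
mK\le\frac{2\pi/5}{4(s+2)\ln\frac{4s+6}s},\qquad D(\Omega)<\frac9{10}sK.
\]
Since $0<s<\pi/40<\kappa_3$ and the logarithm exceeds $1$, they imply
$mK<\pi/20<1/4$ and $D(\Omega)<\kappa_3K$.
\end{remark}

\end{document}
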